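\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{a4wide,amssymb}

\title[Minimal surfaces in $\RH^n$ of prescribed conformal type]{Proper minimal surfaces in $\RH^3$ and $\RH^n$ of prescribed conformal type via Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RH}{\mathbb{RH}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caG}{\mathcal{G}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\bM}{\overline{M}}
\newcommand{\bZ}{{\bar Z}}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
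\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that every bordered Riemann surface admits a proper conformal minimal immersion into hyperbolic $3$-space, and that this immersion can be chosen to have finite total curvature. This determines all the conformal types of complete minimal surfaces of finite total curvature in $\RH^n$, $n\geq 3$. More generally, every equivariant conformal minimal immersion of a compact bordered surface is a limit of complete ones of finite total curvature with the same conformal structure and the same holonomy. The proof uses $SO_0(n,1)$-Higgs bundles in place of the Weierstrass representation.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the conformal structures carried by properly immersed minimal surfaces in real hyperbolic space $\RH^n$. By a \emph{bordered Riemann surface} $M$ we mean the interior of a compact connected Riemann surface $\bM$ with non-empty smooth boundary. An open Riemann surface of finite topology is either bordered or has a puncture, and a short argument rules out punctures. The problem is therefore to decide whether every bordered Riemann surface admits a proper conformal minimal immersion into $\RH^3$.

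The topological version of this problem is well understood. Following the work of Anderson \cite{And} and de Oliveira \& Soret \cite{OS}, Mart\'in \& White \cite{MW} showed that every open orientable surface can be properly and minimally embedded in $\RH^3$. These constructions do not prescribe the conformal structure. Results which do prescribe it have relied on a holomorphic representation of the surface itself. Alarc\'on \& L\'opez \cite{AL} used the Weierstrass representation to immerse every open Riemann surface properly and minimally in $\R^3$. Alarc\'on \& Forstneri\v{c} \cite{AF} used null curves in $SL(2,\C)$ to realise every bordered Riemann surface as a proper surface of constant mean curvature one in $\RH^3$. Closest to our problem is the theorem of Forstneri\v{c} \cite{For} that every bordered Riemann surface is a proper superminimal surface in $\RH^4$. Its proof uses holomorphic Legendrian curves in twistor space, and it leaves open the case of $\RH^3$, where the only superminimal surfaces are totally geodesic.

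Our aim is to settle this case. We say that a minimal surface has \emph{finite total curvature} when its second fundamental form $\II$ is square integrable.

\begin{thm}\label{thm:types}
Let $n\geq 3$. For a connected Riemann surface $M$ the following are equivalent:
\begin{enumerate}
\item[(i)] $M$ is a bordered Riemann surface;
\item[(ii)] $M$ admits a complete conformal minimal immersion into $\RH^n$ of finite total curvature;
\item[(iii)] $M$ has finite topology and admits a proper conformal minimal immersion into $\RH^n$.
\end{enumerate}
\end{thm}

The existence statement follows from an approximation theorem, which holds for any holonomy. Set $G=SO_0(n,1)$. Given $\rho:\pi_1M\to G$, by a \emph{$\rho$-equivariant immersion of $M$} we mean an immersion of the universal cover into $\RH^n$ which intertwines the deck transformations with $\rho$. Its induced metric and total curvature are measured on $M$.

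\begin{thm}\label{thm:approx}
Let $M$ be a bordered Riemann surface, $n\geq 3$, and $\rho:\pi_1M\to G$ a representation. Let $f$ be a $\rho$-equivariant conformal minimal immersion of $\bM$ into $\RH^n$, smooth up to the boundary, and let $A\subset M$ be finite. Then $f$ is the limit, smoothly on compact subsets of the interior, of complete $\rho$-equivariant conformal minimal immersions of $M$ which have finite total curvature and agree with $f$ over $A$. When $\rho$ is trivial these are proper maps $M\to\RH^n$.
\end{thm}

In particular, approximation by complete surfaces of finite total curvature holds in every complete oriented hyperbolic manifold of dimension at least three. The theorem resembles Carath\'eodory's approximation of self-maps of the disc by finite Blaschke products. There is also a Euclidean counterpart, due to L\'opez \cite{Lop}, in which the domain has to be enlarged to a punctured closed surface. Here the domain does not change.

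The method comes from the parametrisation by Loftin \& McIntosh \cite{LM} of equivariant minimal immersions of closed surfaces. They observed that the Higgs bundle of a minimal immersion is assembled from the normal bundle and an extension form given by the second fundamental form. One may choose these ingredients without solving the Gauss-Codazzi-Ricci equations: any harmonic metric on the resulting Higgs bundle yields a conformal minimal immersion, with no branch points. On a closed surface the harmonic metric is provided by stability. On a bordered surface we use Donaldson's solution of the Dirichlet problem \cite{Don} instead. We find that an approximate solution of the Gauss-Codazzi-Ricci equations lies close to an exact one as soon as its error has small Green potential (Proposition \ref{prop:correct}). The error may be large pointwise, and nothing needs to be known about the Jacobi operator of the surface.

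In \S\ref{sec:ends} we write down such an approximate solution. We add a complete hyperbolic end to the metric of $f$ in a thin collar, and compensate for this by adding a rapidly oscillating term to $\II$. The correction disturbs the holonomy slightly, and in \S\ref{sec:proofs} we restore it using a finite dimensional family constructed in \S\ref{sec:hol}. The oscillating term and the finite dimensional family are modelled on the Riemann-Hilbert deformations and period dominating sprays of the Euclidean theory \cite{AF,ADFL}. Solving Dirichlet problems on an exhaustion, with a Green potential as barrier, is a known way of producing Hermitian-Einstein and harmonic metrics (cf.\ \cite{NR,LiM}).

\section{Minimal surfaces and Higgs bundles over a bordered surface.}

\subsection{Higgs data.}
For a local holomorphic coordinate $z=x+iy$ we write $Z=\partial/\partial z$ and $\Delta=4Z\bZ$. Let $V_\R=M\times\R^n$ and let $V$ be its complexification, with the complex bilinear form $Q(v,w)=v^tw$ and the standard Hermitian metric. Endomorphisms are given the Hilbert-Schmidt norm.

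\begin{defn}
A \emph{datum} is a pair $\caD=(\nabla,\phi)$ consisting of a metric connexion $\nabla$ on $V_\R$ and a nowhere vanishing $V$-valued $(1,0)$-form $\phi=\varphi\,dz$ for which $Q(\varphi,\varphi)=0$ and $\nabla_\bZ\varphi=0$.
\end{defn}

A datum determines an $SO_0(n,1)$-Higgs bundle $(E,\Phi)$, with holomorphic structure $\nabla^{0,1}\oplus\bar\partial$, and a $G$-connexion $D$ on $V_\R\oplus\R$:
\[
E=V\oplus 1,\qquad \Phi=\begin{pmatrix}0&\phi\\ \phi^t&0\end{pmatrix},\qquad
D=\begin{pmatrix}\nabla&\theta\\ \theta^t&d\end{pmatrix},\qquad \theta=\phi+\bar\phi.
\]
Since $d^\nabla\theta=0$, the curvature of $D$ on $(Z,\bZ)$ has only one non-zero block, namely
\begin{equation}\label{eq:F}
F=R^\nabla(Z,\bZ)+\varphi\bar\varphi^t-\bar\varphi\varphi^t.
\end{equation}
We call $\caD$ \emph{flat} when $F=0$. This says that the standard metric on $E$ is harmonic, i.e., that it solves Hitchin's equation for $(E,\Phi)$.

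When $\caD$ is flat, parallel transport to a base point turns the section $(0,1)$ of $V_\R\oplus\R$ into a map $f$ from the universal cover to the hyperboloid $\RH^n\subset\R^{n,1}$. It is equivariant for the holonomy of $D$, and $\partial f=\phi$. The three conditions on $\phi$ then say that $f$ is a conformal harmonic immersion, and so $f$ is minimal. Conversely, an equivariant conformal minimal immersion gives a flat datum, because the oriented bundle $f^{-1}T\RH^n/\pi_1M$ is trivial over a surface with boundary.

Data which need not be flat can be written down freely. The following is the construction of \cite[\S 2.2]{LM} expressed in a frame. Let $e_1,e_2,\nu_1,\ldots,\nu_{n-2}$ be an orthonormal frame for $V_\R$ over a domain on which $dz$ is defined. Set $\ve=(e_1-ie_2)/\sqrt2$ and let $W\subset V$ be the span of the $\nu_j$. By a \emph{triple} $(s,q,\eta)$ we mean a positive function $s$, a section $q$ of $W$, and a real metric connexion $\nabla^\perp=d+\eta$ on $W$.

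\begin{lem}\label{lem:triple}
Every triple determines a datum, with $\varphi=s\ve$ and with $\nabla$ the real metric connexion which projects to $\nabla^\perp$ on $W$ and satisfies
\begin{equation}\label{eq:frame}
\nabla_\bZ\ve=-(\bZ\log s)\ve,\qquad \nabla_Z\ve=(Z\log s)\ve+s^{-1}q.
\end{equation}
Conversely, every datum has this form in any frame for which $\ve=\varphi/|\varphi|$. The curvature satisfies $|F|\leq 2(|\caG|+|\caC|+|\caR|)$, where
\begin{align*}
\caG&=-\tfrac12\Delta\log s+s^{-2}|q|^2+s^2,\\
\caC&=s^{-1}\nabla^\perp_\bZ q,\\
\caR&=R^\perp(Z,\bZ)-s^{-2}(q\bar q^t-\bar qq^t).
\end{align*}
\end{lem}

The calculation is in Appendix \ref{sec:GCR}. For a flat datum the induced metric is $\gamma=2s^2|dz|^2$, we have $q=\II(Z,Z)$, and $\caG=\caC=\caR=0$ are the Gauss-Codazzi-Ricci equations. Note that $q$ is the component of $\nabla_Z\varphi$ Hermitian orthogonal to $\varphi$, and that the total curvature is a constant multiple of $\int s^{-2}|q|^2dx\,dy$.

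\subsection{Correcting an approximate solution.}
For $\kappa:M\to\so(n)$, the endomorphism $g=e^{i\kappa}$ is positive Hermitian, preserves $Q$, and has $\bar g=g^{-1}$. It acts on data by $g\cdot(\nabla,\phi)=(\hat\nabla,g\phi)$, where
\begin{equation}\label{eq:action}
\hat\nabla_\bZ=g\circ\nabla_\bZ\circ g^{-1},\qquad \hat\nabla_Z=g^{-1}\circ\nabla_Z\circ g.
\end{equation}
The result is again a datum: in particular $g\phi$ is isotropic and has no zeroes.

We identify Hermitian metrics on $E$ with positive Hermitian endomorphisms $H$. For $H=g^2\oplus1$ the map $g\oplus1$ is an isometry from the metric $H$ to the standard metric. Hence $g\cdot\caD$ is flat precisely when $H$ is harmonic for the Higgs bundle of $\caD$. We need two analytic facts about such metrics.

\begin{thm}[Donaldson \cite{Don}; see also {\cite[\S 2]{LiM}}]\label{thm:Don}
Let $(E,\Phi)$ be a Higgs bundle over a Riemann surface and let $U$ be a relatively compact domain with non-empty smooth boundary. Every smooth Hermitian metric on $E|_{\partial U}$ is the boundary value of exactly one harmonic metric over $U$.
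\end{thm}

\begin{lem}\label{lem:compact}
Let $\caD_j$ be data on an open set which converge to a datum in $C^\infty_{loc}$. Suppose that $\kappa_j$ is uniformly bounded and each $e^{i\kappa_j}\cdot\caD_j$ is flat. Then a subsequence of $\kappa_j$ converges in $C^\infty_{loc}$.
\end{lem}

The lemma is a standard kind of interior estimate, and we prove it in Appendix \ref{sec:compact}.

\begin{prop}\label{prop:correct}
Let $\caD$ be a datum on $M$. Suppose $b\geq0$ is continuous on $\bM$, vanishes on $\partial M$, and satisfies $-Z\bZ b\geq|F|$ in the sense of distributions. Then there is a unique $\kappa:M\to\so(n)$ which tends to zero at $\partial M$ and makes $e^{i\kappa}\cdot\caD$ flat. It satisfies
\begin{equation}\label{eq:bound}
2|\kappa|^2\leq(n+1)(e^b-1).
\end{equation}
\end{prop}

\begin{proof}
We first recall Simpson's identity \cite[Lemma 3.1]{Sim}. Write $\Psi=\Phi(Z)$. A metric $H$ is harmonic when
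\[
\nabla_\bZ(H^{-1}\nabla_ZH)=F+[\Psi,H^{-1}[\Psi^*,H]].
\]
Multiplying by $H$ and taking the trace gives
\begin{equation}\label{eq:Simpson}
Z\bZ\tr H=|H^{-1/2}\nabla_ZH|^2+|H^{-1/2}[\Psi^*,H]|^2+\tr(HF).
\end{equation}
Since $|Z\tr H|^2\leq|H^{-1/2}\nabla_ZH|^2\tr H$, it follows that
\begin{equation}\label{eq:log}
Z\bZ\log\tr H\geq-|F|.
\end{equation}

Exhaust $M$ by smoothly bounded domains $U_j$ and let $H_j$ be the harmonic metric on $U_j$ with boundary value $I$. Hitchin's equation is unchanged by $\Phi\mapsto-\Phi$. Now conjugation by $I_V\oplus(-1)$ takes $\Phi$ to $-\Phi$, and the holomorphic form $Q\oplus1$ identifies the dual Higgs bundle with $(E,-\Phi)$. Both operations preserve the boundary value. By uniqueness, $H_j$ is block diagonal and $H_j^tH_j=I$. Thus $H_j=e^{2i\kappa_j}\oplus1$ with $\kappa_j$ real and skew-symmetric. The eigenvalues $\mu$ of $i\kappa_j$ are symmetric about zero, so
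\[
\tr H_j=1+\sum_\mu\cosh2\mu\geq n+1+2|\kappa_j|^2.
\]
By \eqref{eq:log} the function $\log(\tr H_j/(n+1))-b$ is subharmonic, and it is non-positive on $\partial U_j$. Therefore $\kappa_j$ satisfies \eqref{eq:bound}. Lemma \ref{lem:compact} and a diagonal argument provide a limit $\kappa$ with the required properties.

Finally, suppose $H$ and $H'$ come from two solutions. Using $H$ as the background metric in \eqref{eq:Simpson} shows that $\tr(H^{-1}H')$ is subharmonic. It tends to $n+1$ at $\partial M$, so it is at most $n+1$. Since $H^{-1}H'$ has positive eigenvalues and determinant one, $H=H'$.
\end{proof}

\subsection{Varying the holonomy.}\label{sec:hol}
Choose a finite connected graph $\Gamma\subset M$, with smoothly embedded edges, for which $\pi_1\Gamma\to\pi_1M$ is onto and every component of $\bM\setminus\Gamma$ meets $\partial M$. We arrange for $A$ and the base point to be among its vertices. A spine of $\bM$ through these points will do. Orient its $m$ edges, and let
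\[
\caP(\caD)\in G^m
\]
be the collection of parallel transports of $D$ along them. If two flat data have the same value of $\caP$, and we use the same identification of the fibre at the base point with $\R^{n,1}$, then their immersions have the same holonomy and agree over every vertex.

\begin{prop}\label{prop:family}
Let $\caD$ be a flat datum which is smooth on $\bM$. There is a family of flat data $\caD_t$, parametrised by a closed ball $B$ about $0$ in $\R^{m\dim G}$, such that $\caD_0=\caD$ and $t\mapsto\caP(\caD_t)$ is a diffeomorphism onto a neighbourhood of $\caP(\caD)$. The family is continuous in $C^4(\bM)$ and in $C^\infty_{loc}(M)$.
\end{prop}

\begin{proof}
Let $J$ be the complex structure of $M$. By \eqref{eq:action}, the derivative of $e^{i\kappa}\cdot\caD$ at $\kappa=0$ is
\begin{equation}\label{eq:var}
\dot\nabla=(\nabla\kappa)\circ J,\qquad \dot\theta=\kappa\,\theta\circ J.
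\end{equation}
Substituting in \eqref{eq:F} gives $\dot F=is^2L\kappa$, where $s=|\varphi|$ and
\[
L\kappa=\nabla^*\nabla\kappa+\Pi\kappa+\kappa\Pi.
\]
Here $\Pi$ is orthogonal projection onto the image of $\theta$, and the adjoint uses the induced metric $\gamma$. The operator $L$ is formally self-adjoint with non-negative zero order term, so its Dirichlet problem is uniquely solvable in H\"older and Sobolev spaces.

Apply the inverse function theorem in $C^{6,1/2}(\bM)$ to the map which assigns to $\kappa$ its boundary value and the curvature of $e^{i\kappa}\cdot\caD$. It shows that every finite dimensional space of smooth solutions of $L\kappa=0$ on $\bM$ is the tangent space at $0$ to a smooth family $\kappa_t$ with $e^{i\kappa_t}\cdot\caD$ flat. Such a family is continuous in $C^\infty_{loc}(M)$ by elliptic regularity and Lemma \ref{lem:compact}. It therefore suffices to show that $d\caP$ maps the smooth solutions of $L\kappa=0$ onto the tangent space of $G^m$.

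The variation of parallel transport along an edge is the integral of $-\dot D$, transported to one end. Using the trace form on $\so(n,1)$, a covector of $G^m$ therefore corresponds to a $D$-parallel section
\[
\xi=\begin{pmatrix}\xi_0&\xi_1\\ \xi_1^t&0\end{pmatrix},\qquad \xi_0\in\so(n),\quad \xi_1\in\R^n,
\]
along each edge. Up to sign, its value on the variation \eqref{eq:var} is
\begin{equation}\label{eq:Lambda}
\Lambda(\kappa)=\int_\Gamma\tr(\xi_0\nabla_{JT}\kappa)+2\,\xi_1^t\kappa\,\theta(JT),
\end{equation}
where $T$ is the unit tangent and we integrate with respect to arc length. Suppose that $\Lambda$ vanishes on all solutions of $L\kappa=0$. We must show that $\xi=0$.

We first show that $\Lambda$ vanishes identically, by the duality argument of Lax and Malgrange (cf.\ \cite{Lax}). Since $W^{2,3}\subset C^1$, composing $\Lambda$ with the inverse of the Dirichlet operator gives a bounded functional on $L^3$. So there is $\psi\in L^{3/2}(M)$ with
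\begin{equation}\label{eq:psi}
\Lambda(\kappa)=\int_M\langle\psi,L\kappa\rangle
\end{equation}
for all smooth $\kappa$ vanishing on $\partial M$. Any smooth $\kappa$ on $\bM$ differs from one of these by a solution of $L\kappa=0$, so \eqref{eq:psi} holds for every $\kappa$. Extend $\gamma$, $\nabla$ and $\Pi$ smoothly to a slightly larger surface, and extend $\psi$ by zero. Then \eqref{eq:psi} shows that $L\psi=0$ in the complement of $\Gamma$, where $\psi$ is consequently smooth. Each component of this complement contains an open set on which $\psi=0$. Since $L$ has the principal part of the scalar Laplacian, unique continuation \cite{Aro} gives $\psi=0$ off $\Gamma$. Thus $\psi=0$ in $L^{3/2}$ and $\Lambda=0$.

Now test \eqref{eq:Lambda} on sections supported near an interior point of one edge. Taking $\kappa$ to vanish on the edge, with arbitrary normal derivative, gives $\xi_0=0$. Allowing arbitrary values on the edge then shows that $\xi_1$ is a multiple of $\theta(JT)$. On the other hand, the $\so(n)$ component of $D_T\xi=0$ is
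\[
\nabla_T\xi_0+\theta(T)\xi_1^t-\xi_1\theta(T)^t=0,
\]
so $\xi_1$ is also a multiple of $\theta(T)$. The vectors $\theta(T)$ and $\theta(JT)$ are orthogonal and non-zero, hence $\xi_1=0$.
\end{proof}

\begin{rem}
The proof uses no non-degeneracy assumption beyond $\phi\neq0$. In particular, it applies to totally geodesic immersions.
\end{rem}

\section{Approximate solutions with complete ends.}\label{sec:ends}

Choose $d>0$ and disjoint collars of the components of $\partial M$, each with a holomorphic coordinate
\[
z=x+iy,\qquad x\in\R/2\pi\Z,\quad 0\leq y<3d,
\]
in which the boundary is $y=0$. Let $\caD$ be a flat datum which is smooth on $M$ and $C^4$ on $\bM$. Its normal bundle is orientable, hence trivial on each collar, and so $\caD$ is described there by a triple $(s,q,\eta)$.

For an even integer $N>2/d$, define
\[
p=\frac{N}{\sqrt2\,\sinh Ny},\qquad \zeta=2^{-1/4}N^{3/2}e^{iNz/2}.
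\]
The function $\zeta$ is single valued and holomorphic, and
\begin{equation}\label{eq:p}
\tfrac12\Delta\log p=p^2,\qquad |\grad\log p|^2=N^2+2p^2,\qquad
|\zeta|^2=\tfrac12N^2p\,(1-e^{-2Ny}).
\end{equation}
The first identity says that the triple $(p,0,0)$ is flat. It describes a totally geodesic end whose metric $2p^2|dz|^2$ is complete at $y=0$.

Fix a smooth $\chi:\R\to[0,1]$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and put $\alpha=\chi(Ny)$, $\beta=1-\chi(y/d)$. Keeping the same frame, we replace $(s,q,\eta)$ by
\begin{equation}\label{eq:ansatz}
s_N=\alpha s+\beta p,\qquad q_N=\alpha\big(q+\beta\sqrt s\,\zeta\,\nu_1\big),\qquad \eta_N=\alpha\eta.
\end{equation}
This is the only place where we need $n\geq3$. The new triple equals $(p,0,0)$ for $y\leq1/N$ and equals $(s,q,\eta)$ for $y\geq2d$. By Lemma \ref{lem:triple} it defines a datum $\caD_N$ on $M$, equal to $\caD$ outside the collars. As $N\to\infty$ both $p$ and $\zeta$ tend to zero in $C^\infty_{loc}(\{y>0\})$, and so $\caD_N\to\caD$ in $C^\infty_{loc}(M)$.

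\begin{lem}\label{lem:error}
The datum $\caD_N$ satisfies the hypothesis of Proposition \ref{prop:correct} with a function $b_N\leq CN^{-1/2}$. Both $b_N$ and $C$ depend on $\caD$ only through a bound for the $C^2$ norms of $\log s$, $q$ and $\eta$ on $\{0\leq y\leq2d\}$.
\end{lem}

\begin{proof}
We estimate the quantities $\caG,\caC,\caR$ of Lemma \ref{lem:triple} for the triple \eqref{eq:ansatz}. They vanish unless $1/N\leq y\leq2d$, and we divide this range into three parts. All implied constants are independent of $N$ and depend on $\caD$ only in the way stated.

\smallskip\noindent
\emph{(a) The range $1/N\leq y\leq2/N$.} Here $\beta=1$, and $p$ and $s_N$ are comparable to $N$. For $k\leq2$ the derivatives of order $k$ of $\alpha s/p$ are $O(N^{k-1})$. Hence
\[
\Delta\log s_N-\Delta\log p=O(N),\qquad s_N^2-p^2=O(N).
\]
Further, $q_N=O(N^{3/2})$, its first derivatives are $O(N^{5/2})$, and the curvature of $d+\eta_N$ is $O(N)$. Using \eqref{eq:p} we get $\caG,\caR=O(N)$ and $\caC=O(N^{3/2})$.

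\smallskip\noindent
\emph{(b) The range $2/N\leq y\leq d$.} Here $\alpha=\beta=1$. Write
\[
\sigma=s_N=s+p,\qquad \omega=p+N\min(1,\sqrt p).
\]
We claim that $\caG,\caC,\caR=O(\omega)$. Since $|\zeta|\leq N\sqrt p$ and $\sigma$ is comparable to $1+p$, we have
\begin{equation}\label{eq:small}
|\zeta|/\sigma=O(\omega),\qquad Np/\sigma^2=O(\omega),\qquad s^{-2}-\sigma^{-2}=O(p).
\end{equation}
Both $q$ and $\zeta$ are holomorphic, so $\caC=\sigma^{-1}\zeta\,\nabla^\perp_\bZ(\sqrt s\,\nu_1)=O(\omega)$. Because $\nu_1$ is real, the terms in $|\zeta|^2$ cancel in $q_N\bar q_N^t-\bar q_Nq_N^t$. The Ricci equation for $\caD$ therefore gives
\[
\caR=(s^{-2}-\sigma^{-2})(q\bar q^t-\bar qq^t)+O(|\zeta|/\sigma^2)=O(\omega).
\]
For $\caG$ we use the identity
\[
\Delta\log\sigma=\frac s\sigma\Delta\log s+\frac p\sigma\Delta\log p+\frac{sp}{\sigma^2}\,|\grad\log(p/s)|^2.
\]
In this range $|\grad\log p|\leq N\coth2$, so that $|\grad\log(p/s)|^2=N^2+2p^2+O(N)$. Also $p^3/\sigma=p^2+O(p)$ and $p^3/\sigma^2\leq p$. Combining these with \eqref{eq:p}, \eqref{eq:small} and the Gauss equation for $\caD$, we find
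\begin{equation}\label{eq:lhs}
\tfrac12\Delta\log\sigma=s^2+s^{-2}|q|^2+p^2+\frac{N^2sp}{2\sigma^2}+O(\omega).
\end{equation}
On the other hand $N^2e^{-2Ny}\leq p^2$, so \eqref{eq:p} gives $s|\zeta|^2=\frac12N^2sp+O(p^3)$. Hence
\begin{equation}\label{eq:rhs}
\sigma^2+\sigma^{-2}|q_N|^2=s^2+p^2+s^{-2}|q|^2+\frac{N^2sp}{2\sigma^2}+O(\omega).
\end{equation}
Subtracting \eqref{eq:lhs} from \eqref{eq:rhs} proves the claim.

\smallskip\noindent
\emph{(c) The range $d\leq y\leq2d$.} Here the new triple differs from the old by an amount which is exponentially small in $C^2$. So $\caG,\caC,\caR=O(N^{-1})$.

\smallskip
Thus the curvature of $\caD_N$ is bounded by a function $E_N(y)$ which equals a constant multiple of $N^{3/2}$, $\omega$ and $N^{-1}$ on the three ranges respectively, and is zero elsewhere. In range (b) we have $p\leq2Ne^{-Ny}$, and the substitution $u=Ny$ gives
\[
\int_{2/N}^dy\,\omega\,dy\leq\frac1N\int_2^\infty u\Big(2e^{-u}+\min\big(1,\sqrt{2N}e^{-u/2}\big)\Big)du
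=O\Big(\frac{\log^2N}{N}\Big).
\]
Range (a) contributes $O(N^{-1/2})$ to $\int yE_N\,dy$, and range (c) contributes $O(N^{-1})$. Now define
\[
b_N(y)=4\int_0^\infty\min(y,u)E_N(u)\,du.
\]
This is non-negative, vanishes at $y=0$, is $O(N^{-1/2})$, and satisfies $-Z\bZ b_N=E_N$. For $y\geq2d$ it takes the same constant value in every collar, and we extend it to $\bM$ by that constant.
\end{proof}

\begin{rem}
The term $N^2sp/2\sigma^2$ in \eqref{eq:lhs} has size $N^2$ where $p$ is comparable to $s$, and its Green potential is not small. The oscillating term in $q_N$ is there to cancel it. For constant $s$ the cancellation is, to leading order, the Gauss equation of a higher order Enneper end in $\R^3$.
\end{rem}

\section{Complete minimal surfaces in $\RH^n$.}\label{sec:proofs}

Apply Proposition \ref{prop:correct} to $\caD_N$, and denote the resulting flat datum by $\hat\caD_N=e^{i\kappa_N}\cdot\caD_N$. By Lemma \ref{lem:error},
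\begin{equation}\label{eq:kappaN}
\sup_M|\kappa_N|=O(N^{-1/4}).
\end{equation}
We first examine the ends of the corresponding immersion, for fixed $N$.

\begin{prop}\label{prop:ends}
The equivariant conformal minimal immersion $\hat f$ determined by $\hat\caD_N$ is complete and has finite total curvature. If its holonomy is trivial then $\hat f:M\to\RH^n$ is proper.
\end{prop}

\begin{proof}
Write $g=e^{i\kappa_N}$ and $H=g^2\oplus1$, and work on an end $0<y<1/N$. There $\caD_N=(\nabla,\varphi\,dz)$ is the flat datum with triple $(p,0,0)$. The metric of $\hat f$ is $2\hat s^2|dz|^2$ with $\hat s=|g\varphi|$. This is comparable to $p$, so the metric is complete.

By \eqref{eq:action},
\[
\hat\nabla_Z(g\varphi)=g^{-1}(\nabla_Zg^2)\varphi+g\nabla_Z\varphi,
\]
and the last term is a multiple of $g\varphi$. So $\hat q=\II(Z,Z)$ satisfies
\begin{equation}\label{eq:II}
|\hat q|/\hat s\leq C|\nabla_ZH|.
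\end{equation}
Set $v(y)=\int_0^{2\pi}(\tr H-n-1)\,dx$. Since $F=0$ on the end, \eqref{eq:Simpson} gives
\[
v''(y)\geq c\int_0^{2\pi}|\nabla_ZH|^2dx
\]
for some $c>0$. Thus $v$ is convex and non-negative, and it tends to zero as $y\to0$. It follows that $v'\geq0$, and hence that $\int_0^{1/(2N)}v''\,dy\leq v'(1/(2N))<\infty$. Together with \eqref{eq:II} this shows that the total curvature is finite.

Next we claim that $\|\II\|\to0$ at $\partial M$. Take a sequence of points with $y\to0$, and pull $\caD_N$ back to unit discs by the exponential maps of $2p^2|dz|^2$ at these points. After an orthonormal change of frame, each pullback is the datum of one fixed totally geodesic disc. The pullbacks of $\kappa_N$ tend to zero uniformly, and hence in $C^1_{loc}$ by Lemma \ref{lem:compact}. So $|\nabla_ZH|/p\to0$, and the claim follows from \eqref{eq:II}.

Now suppose the holonomy is trivial. Fix $o\in M$ and choose $r$ so that $|\II(X,X)|\leq\frac12$ for all unit vectors $X$ outside the intrinsic ball of radius $r$ about $o$. Along a unit speed minimising geodesic $c(\tau)$ from $o$, put
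\[
u(\tau)=\cosh\dist\big(\hat f(o),\hat f(c(\tau))\big).
\]
On $\RH^n$ the function $\cosh\dist(\hat f(o),\cdot)$ has Hessian equal to itself times the metric, and its gradient is no longer than its value. So for $\tau\geq r$ we have $u''\geq u-\frac12u\geq\frac12$. Since $|u'(r)|\leq\sinh r$,
\[
u(\tau)\geq\tfrac14(\tau-r)^2-(\tau-r)\sinh r,\qquad \tau\geq r.
\]
This bound does not depend on the geodesic. As $M$ is complete, $\hat f$ is proper.
\end{proof}

\subsection{Approximation with fixed holonomy.}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Let $\caD$ be the flat datum of $f$ and let $\caD_t$, $t\in B$, be the family given by Proposition \ref{prop:family}. Fix a normal frame for $\caD$ on the collars. After shrinking $B$, projection and orthonormalisation turn it into a normal frame for each $\caD_t$. The resulting triples depend continuously on $t$, in $C^2$ up to the boundary and in $C^\infty_{loc}$. Let $\caD_{N,t}$ be the datum obtained from $\caD_t$ by \eqref{eq:ansatz}. By Lemma \ref{lem:error} a single function $b_N$ serves for all $t$. We obtain flat data
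\[
\hat\caD_{N,t}=e^{i\kappa_{N,t}}\cdot\caD_{N,t},
\]
and \eqref{eq:kappaN} holds uniformly in $t$.

For fixed $N$ the datum $\hat\caD_{N,t}$ depends continuously on $t$ in $C^\infty_{loc}$. Indeed, if $t_j\to t$ then by Lemma \ref{lem:compact} every subsequence of $\kappa_{N,t_j}$ has a convergent subsequence. The limit makes $\caD_{N,t}$ flat and satisfies \eqref{eq:bound} with $b=b_N$, so it equals $\kappa_{N,t}$ by uniqueness.

Similarly, if $N_j\to\infty$ and $t_j\to t$ then $\caD_{N_j,t_j}\to\caD_t$ in $C^\infty_{loc}$. By \eqref{eq:kappaN} and Lemma \ref{lem:compact},
\begin{equation}\label{eq:limit}
\hat\caD_{N_j,t_j}\to\caD_t\quad\text{in }C^\infty_{loc}(M).
\end{equation}
It follows that the continuous maps $t\mapsto\caP(\hat\caD_{N,t})$ converge uniformly on $B$ to the diffeomorphism $t\mapsto\caP(\caD_t)$. By the homotopy invariance of the Brouwer degree, for every large even $N$ there is $t_N\in B$ with
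\[
\caP(\hat\caD_{N,t_N})=\caP(\caD).
\]
Any limit point $t$ of $t_N$ has $\caP(\caD_t)=\caP(\caD)$, so $t_N\to0$.

Let $f_N$ be the immersion determined by $\hat\caD_{N,t_N}$, normalised at the base point in the same way as $f$. It is $\rho$-equivariant and agrees with $f$ over $A$. By \eqref{eq:limit} it converges to $f$ smoothly on compact sets. The remaining assertions are given by Proposition \ref{prop:ends}.
\end{proof}

\subsection{The conformal types.}

\begin{proof}[Proof of Theorem \ref{thm:types}]
Suppose $M$ is bordered, and regard $\bM$ as a compact domain in an open Riemann surface. Every open Riemann surface admits a holomorphic immersion into $\C$ \cite{GN}. After scaling we obtain a holomorphic immersion of $\bM$ into the Poincar\'e disc, which we view as a totally geodesic plane in $\RH^n$. Theorem \ref{thm:approx}, with $\rho$ trivial, now gives both (ii) and (iii).

That (ii) implies (iii) is a theorem of de Oliveira \cite{Oli}: a complete connected minimal surface in $\RH^n$ with $\int\|\II\|^2<\infty$ is properly immersed, and is diffeomorphic to the interior of a compact surface with boundary.

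It remains to give the standard argument that (iii) implies (i). There are no closed minimal surfaces in $\RH^n$, so $M$ is a closed Riemann surface with a non-empty finite collection of disjoint closed discs and points removed. Suppose one end is a punctured disc. The induced metric has curvature at most $-1$, so by the Ahlfors-Schwarz lemma it is bounded above by the Poincar\'e metric of the punctured disc. Hence a smaller punctured disc $U$ has finite area. But by properness there are infinitely many disjoint unit balls in $\RH^n$ which are centred on the image of $U$ and miss the image of its boundary circle. By the monotonicity formula the part of $U$ mapped into each ball has area at least $\pi$, which is a contradiction.
\end{proof}

\begin{rem}
Our surfaces are immersed, and we make no claim about embeddedness. The construction is also confined to finite topology. It would be interesting to know which Riemann surfaces of infinite topology can be properly and minimally immersed in $\RH^3$.
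\end{rem}

\appendix

\section{The Gauss-Codazzi-Ricci equations with error terms.}\label{sec:GCR}

Here we prove Lemma \ref{lem:triple}. A real metric connexion satisfying \eqref{eq:frame} is determined on $\bar\ve$ by conjugation, and on a section $\nu$ of $W$ by
\[
\nabla_Z\nu=\nabla^\perp_Z\nu-s^{-1}Q(\nu,q)\bar\ve,\qquad
\nabla_\bZ\nu=\nabla^\perp_\bZ\nu-s^{-1}Q(\nu,\bar q)\ve.
\]
These formulae define a real metric connexion for any triple. The section $\varphi=s\ve$ is isotropic and nowhere zero, and $\nabla_\bZ\varphi=0$ by \eqref{eq:frame}.

Conversely, given a datum, set $s=|\varphi|$ and $\ve=\varphi/s$. The first equation in \eqref{eq:frame} is then $\nabla_\bZ\varphi=0$. Differentiating $Q(\ve,\bar\ve)=1$ and $Q(\ve,\ve)=0$ shows that $\nabla_Z\ve-(Z\log s)\ve$ lies in $W$, and this defines $q$.

Finally, substituting these formulae in \eqref{eq:F} gives
\[
F\ve=\big(-2Z\bZ\log s+s^{-2}|q|^2+s^2\big)\ve-s^{-1}\nabla^\perp_\bZ q=\caG\ve-\caC,
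\]
while the $W$ component of $F\nu$ is
\[
R^\perp(Z,\bZ)\nu-s^{-2}Q(\nu,\bar q)q+s^{-2}Q(\nu,q)\bar q=\caR\nu.
\]
Since $iF$ is real and skew-symmetric these components determine $F$, and
\[
|F|^2=2|\caG|^2+4|\caC|^2+|\caR|^2.
\]

\section{Proof of Lemma \ref{lem:compact}.}\label{sec:compact}

The statement is local. Write $\caD_j=(\nabla_j,\phi_j)$ and $g_j=e^{i\kappa_j}$, and let $\hat\nabla_j$ be the connexion of $g_j\cdot\caD_j$. On a sufficiently small disc, the usual contraction argument with the Cauchy transform provides $\nabla_j^{0,1}$-holomorphic frames $v_j$ for $V$ which converge smoothly to a frame. The frames $w_j=g_jv_j$ are holomorphic for $\hat\nabla_j$, and as matrices they are uniformly bounded with uniformly bounded inverses.

Since $g_j\cdot\caD_j$ is flat and $g_j\phi_j$ is bounded, \eqref{eq:F} shows that the curvature of $\hat\nabla_j$ is uniformly bounded. So in a radially parallel orthonormal frame its connexion form $a_j$ is uniformly bounded. In that frame $\bZ w_j=-a_j(\bZ)w_j$, and the interior $L^r$ estimate for $\bZ$ bounds $w_j$ in $W^{1,r}_{loc}$ for every $r<\infty$. The same is then true of the Gram matrices $h_j=w_j^*w_j$, which do not depend on the orthonormal frame.

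In the holomorphic frame $w_j$, flatness takes the form
\[
\bZ Zh_j=(\bZ h_j)h_j^{-1}(Zh_j)+P_j(z,h_j),
\]
where $P_j$ is smooth and converges in $C^\infty_{loc}$ as a function of $z$ and a positive Hermitian matrix. The right hand side is bounded in $L^r_{loc}$ for every $r<\infty$, so $h_j$ is bounded in $W^{2,r}_{loc}$, and hence in $C^{1,1/2}_{loc}$. Repeated use of the Schauder estimates now bounds $h_j$ in every $C^k_{loc}$. Since $h_j=v_j^*e^{2i\kappa_j}v_j$, the same holds for $\kappa_j$, and the Arzel\`a-Ascoli theorem completes the proof.

\end{document}
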